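\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\U}{\mathcal U}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title{Geodesics for the corner growth model\\ without Busemann functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Georgiou, Rassoul-Agha and
Sepp\"al\"ainen on existence, directedness, uniqueness and coalescence of
semi-infinite geodesics in planar directed last-passage percolation with general
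i.i.d.\ weights. The only result about percolation that we quote is the shape
theorem. Existence comes from the maximal ergodic inequality, uniqueness from
concavity of the mean passage time, and coalescence from exposing the weights one
antidiagonal at a time. Corners and linear segments of the shape function are
allowed.
\end{abstract}

\section{Introduction}

Attach i.i.d.\ weights $\w_x$ to the sites of $\Z^2$. For $u\le v$, the
\emph{last-passage time} of the \emph{corner growth model} is
\begin{equation}\label{G}
G_{u,v}=\max_{x_{0,n}}\sum_{k=0}^{n-1}\w_{x_k},
\end{equation}
where $x_{0,n}$ ranges over paths from $x_0=u$ to $x_n=v$ with steps $e_1$ and
$e_2$. A maximizing path is a \emph{geodesic}. This paper concerns semi-infinite
geodesics: which directions they take, and whether those with a common direction
merge.

Newman \cite{New} and Licea and Newman \cite{LN} studied these questions in
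first-passage percolation, where they controlled directions through a curvature
hypothesis on the limit shape. Hoffman \cite{Hof} and Damron and Hanson \cite{DH}
showed that Busemann functions can do much of the work of that hypothesis. For the
corner growth model with general weights, the basic result is Theorem~2.1 of
Georgiou, Rassoul-Agha and Sepp\"al\"ainen \cite{GRSb}, restated below as
Theorem~\ref{main}. Its proof starts from a monotone family of stationary cocycles
on an enlarged probability space, built in \cite{GRSa} from the queueing fixed
points of \cite{MP,Pra}. A uniform ergodic theorem for cocycles then gives the
directions of the geodesics, and the Licea--Newman modification argument gives
coalescence.

Janjigian and Rassoul-Agha \cite{JR} replaced the queueing theory by weak limits
of Ces\`aro averages, in the manner of \cite{DH}, and thereby removed the
assumption that the weights are bounded below. This is the most direct earlier
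route that we know. It still requires the construction of the cocycles, the
identification of their random mean vectors, the cocycle ergodic theorem and the
modification argument; see \cite[Section~2]{JRS1} for a summary. For exponential
weights, Sepp\"al\"ainen \cite{Sep} obtained coalescence from a duality of the
solvable model. Recently Janjigian, Rassoul-Agha and Sepp\"al\"ainen proved that
the shape function is differentiable when $\w_0^+$ has more than four moments
\cite{JRS2}, and then described all semi-infinite geodesics \cite{JRS3}. The
latter work takes the theory of \cite{GRSa,GRSb,JR} as an input.

We prove Theorem~\ref{main} directly from the shape theorem and textbook ergodic
theory. No Busemann function or weak limit is constructed. There are three steps.

\emph{Existence.} We maximize a tilted passage time over a sparse random set of
endpoints. The maximum is a stationary field, so the maximal ergodic inequality
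bounds the gain from moving the starting point backward along a lattice line. The
bound passes to an infinite geodesic, and the shape theorem converts it into a
direction. Penalizing length to obtain a finite stationary field is a familiar
device in variational formulas for limit shapes \cite{RSY}. The use of one bound
valid at all scales is inspired by the good times of Karlsson and Margulis
\cite{KM} and Gou\"ezel and Karlsson \cite{GK}. The passage from countably many
directions to all geodesics is the usual planar trapping argument, as in
\cite{DH,GRSb}.

\emph{Uniqueness.} Path crossing makes $\E G_{0,v}$ concave along antidiagonals,
an observation of the kind made by Alm and Wierman \cite{AW}. As a result, two
geodesics with the same direction can split at the origin only if the single
weight $\w_{e_1}$ falls in a short interval determined by the other weights.

\emph{Coalescence.} If coalescence fails, conservation of density shows that every
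coalescing family of geodesics extends backward forever. Exposing the weights
backward, we extinguish one family with positive probability. Playing density
against a local change of weights is the idea of Burton and Keane \cite{BK} and of
\cite{LN}, and the link between noncoalescence and bi-infinite paths is studied by
Chaika and Krishnan \cite{CK}. In the form used here, no configuration has to be
modified, and one identity yields both coalescence and the finiteness of backward
clusters.

The theorem itself is not new. We do not revisit the further results of
\cite{GRSb}, such as those on Busemann geodesics and the competition interface.

\medskip\noindent\textbf{Organization of the paper.}
The theorem is stated in Section~\ref{s:main}. Section~\ref{s:face} constructs a
geodesic directed into a given face of the shape, and Section~\ref{s:dir} treats
all directions at once. Section~\ref{s:coal} proves uniqueness and coalescence.
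Three elementary lemmas are proved in Appendix~\ref{s:app}.

\medskip\noindent\textbf{Notation and conventions.}
We write $|x|$ for the $\ell^1$ norm, $\le$ for the coordinatewise order, and
$a^\pm=\max(\pm a,0)$. All paths have steps in $\{e_1,e_2\}$, and
$x_{m,n}=(x_k)_{k=m}^n$. The \emph{level} of a site $x$ is $x\cdot(e_1+e_2)$. For
sites on one level, $u\preceq v$ means $u\cdot e_1\le v\cdot e_1$, and we say that
$u$ is weakly to the left of $v$. Paths are compared level by level. An
\emph{interval} is a set of consecutive sites on one level. Directions are numbers
$\xi\in[0,1]$, and $\hat\xi=(\xi,1-\xi)$ is the corresponding vector.

\section{Main result}\label{s:main}

\subsection{Assumptions}
Throughout the paper,
\begin{equation}\label{ass}
\text{the $\w_x$ are i.i.d.\ and nonconstant, and $\E|\w_0|^p<\infty$ for some $p>2$.}
\end{equation}
This is the hypothesis of \cite{GRSb} without the lower bound on the weights.

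\subsection{Last-passage percolation}
Passage times are superadditive: $G_{u,v}\ge G_{u,w}+G_{w,v}$ for $u\le w\le v$,
with equality if $w$ lies on a geodesic from $u$ to $v$. Martin's shape theorem
\cite[Theorem~5.1]{Mar} provides a deterministic function $g$ on $\R_+^2$,
continuous, concave, symmetric and $1$-homogeneous, such that
\begin{equation}\label{shape}
\lim_{n\to\infty}n^{-1}\max_{x\in\Z_+^2,\ |x|=n}|G_{0,x}-g(x)|=0
\qquad\text{almost surely.}
\end{equation}

\subsection{Faces of the shape function}
Put $\gamma(\xi)=g(\hat\xi)$. Let $\D$ be the set of points of $(0,1)$ where
$\gamma$ is differentiable; its complement is countable. For $\xi\in(0,1)$, the
\emph{faces} at $\xi$ are the contact sets of the two one-sided tangent lines:
\[
\U_{\xi\pm}=\{\zeta\in[0,1]:\gamma(\zeta)=\gamma(\xi)+\gamma'(\xi\pm)(\zeta-\xi)\},
\qquad
\U_\xi=\U_{\xi-}\cup\U_{\xi+}=[\,\underline\xi,\overline\xi\,].
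\]
By Lemma~\ref{l:edge} these closed intervals lie in $(0,1)$, so they are the sets
defined in \cite{GRSb}. By concavity,
\begin{equation}\label{affine}
\zeta\in\U_\xi\quad\Longleftrightarrow\quad
\gamma\text{ is affine between $\zeta$ and $\xi$.}
\end{equation}
For $\xi\in\{0,1\}$ set $\U_\xi=\U_{\xi\pm}=\{\xi\}$. We call $\xi\in(0,1)$
\emph{regular} if $\underline\xi,\xi,\overline\xi\in\D$. In that case $\gamma$ has
the same tangent line at these three points, so
$\U_{\underline\xi}=\U_{\xi\pm}=\U_{\overline\xi}$.

\subsection{Geodesics}
A \emph{ray} is a semi-infinite geodesic, that is, a path $x_{0,\infty}$ whose
finite segments are all geodesics. Its \emph{limit directions} are the limit
points of $x_n\cdot e_1/n$. It is \emph{$\mathcal V$-directed} if they all lie in
$\mathcal V$, and \emph{directed} if there is only one. Two rays \emph{coalesce}
if they coincide from some level on.

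\begin{theorem}\label{main}
Assume \eqref{ass}.
\begin{enumerate}[\rm(i)]
\item Almost surely, for all $u\in\Z^2$ and all $\xi\in[0,1]$, there are a
$\U_{\xi+}$-directed ray and a $\U_{\xi-}$-directed ray from $u$. Almost surely,
every ray is $\U_\xi$-directed for some $\xi\in[0,1]$.
\item If $\gamma$ is strictly concave, then almost surely every ray is directed.
\item Suppose that $\w_0$ has a continuous distribution, and fix a regular $\xi$.
Almost surely, each site has exactly one $\U_\xi$-directed ray, all these rays
coalesce, and each site lies on only finitely many of them.
\end{enumerate}
\end{theorem}

To deal with ties, recall that between two given sites there is a leftmost
geodesic (Lemma~\ref{l:cross}). A ray is \emph{locally leftmost} if each of its
initial segments is the leftmost geodesic between its endpoints.

\section{Geodesics directed into a given face}\label{s:face}

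\begin{theorem}\label{t:face}
Fix $\xi\in(0,1)$ and a sign $\pm$. Almost surely there is a locally leftmost
$\U_{\xi\pm}$-directed ray from every site.
\end{theorem}

Define $h\in\R^2$ by $h\cdot\hat\zeta=\gamma(\xi)+\gamma'(\xi\pm)(\zeta-\xi)$ for
$\zeta\in[0,1]$, and set
\[
W_{u,v}=G_{u,v}-h\cdot(v-u),\qquad f(x)=h\cdot x-g(x).
\]
Then $W$ is superadditive, $f\ge0$, and $W_{0,x}=-f(x)+o(|x|)$ almost surely.
Moreover $f(\hat\zeta)=0$ exactly when $\zeta\in\U_{\xi\pm}$.

We use the maximal ergodic inequality \cite[Chapter~1]{Kre}: if $T$ preserves a
probability measure, $\phi$ is integrable and $\lambda>0$, then
\begin{equation}\label{max}
\P\Bigl\{\sup_{m\ge1}\frac1m\sum_{k=0}^{m-1}\phi\circ T^k>\lambda\Bigr\}
\le\frac{\E[\phi^+]}{\lambda}.
\end{equation}

\begin{lemma}\label{l:back}
Let $z_j\in\Z_+^2\setminus\{0\}$ and $\lambda_j>0$ for $j\ge1$. With probability
at least $1-\sum_j\lambda_j^{-1}\E[W_{0,z_j}^-]$, there is a locally leftmost ray
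$x_{0,\infty}$ from $0$ such that
\begin{equation}\label{back}
W_{-mz_j,x_n}-W_{0,x_n}\le m\lambda_j\qquad\text{for all }j,m,n\ge1.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\e\in(0,1)$. Mark each site with probability $\e$, independently of the other
marks and of the weights. Put $W^\e_{u,v}=W_{u,v}-\e|v-u|$ and
\[
F(u)=\max\{W^\e_{u,v}:v\ge u,\ v\text{ marked}\}.
\]
Since $f\ge0$, we have $W^\e_{u,v}\to-\infty$ as $|v|\to\infty$, so the maximum is
attained. The field $F$ is stationary, and superadditivity gives
\begin{equation}\label{super}
F(u)\ge W^\e_{u,w}+F(w)\qquad\text{for }u\le w.
\end{equation}
Let $v^*$ be the first maximizer for $F(0)$ in a fixed enumeration of the sites,
and let $w$ be any site of the leftmost geodesic from $0$ to $v^*$. Then
$F(0)=W^\e_{0,w}+W^\e_{w,v^*}\le W^\e_{0,w}+F(w)$. Subtract this from
\eqref{super} with $u=-mz$, where $z\in\Z_+^2$, to get
\begin{equation}\label{gain}
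W_{-mz,w}-W_{0,w}\le F(-mz)-F(0)+\e m|z|.
\end{equation}

The difference $F(-mz)-F(0)$ is the $m$th ergodic sum of $\phi=F(-z)-F(0)$ under
the shift by $-z$. Let $\phi_K$ be defined like $\phi$, with $F$ truncated to
$[-K,K]$. Then $\E\phi_K=0$ by stationarity, so
$\E[\phi_K^+]=\E[\phi_K^-]\le\E[\phi^-]$. Fatou's lemma and \eqref{super} give
\[
\E[\phi^+]\le\E[\phi^-]\le\E[W_{0,z}^-]+\e|z|.
\]
Thus \eqref{max} bounds the right side of \eqref{gain} for all $m$ at once.

For $\e\ge0$, let $A_{n,\e}$ be the event that some $n$-step leftmost geodesic
$x_{0,n}$ from $0$ satisfies
\[
W_{-mz_j,x_k}-W_{0,x_k}\le m(\lambda_j+\e|z_j|)
\qquad\text{for all $j,k\le n$ and $m\ge1$.}
\]
This event depends only on the weights. As $v^*$ is marked,
$\P\{|v^*|<n\}\le n^2\e$. Hence \eqref{gain} and \eqref{max} yield
\[
\P(A_{n,\e})\ge1-n^2\e-\sum_{j\le n}\lambda_j^{-1}\bigl(\E[W_{0,z_j}^-]+\e|z_j|\bigr).
\]
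There are finitely many $n$-step paths from $0$, so $A_{n,\e}$ decreases to
$A_{n,0}$ as $\e\searrow0$. The events $A_{n,0}$ decrease in $n$, and on their
intersection a diagonal argument produces the ray.
\end{proof}

The next lemma is the macroscopic form of \eqref{back}.

\begin{lemma}\label{l:macro}
Almost surely the following holds for all $z\in\Z_+^2\setminus\{0\}$, all
$\lambda>0$ and all rays $x_{0,\infty}$ from $0$. If
$W_{-mz,x_n}-W_{0,x_n}\le m\lambda$ for all $m,n\ge1$, then each limit direction
$\zeta$ of the ray satisfies
\[
f(\hat\zeta)\le f(\hat\zeta+cz)+c\lambda\qquad\text{for all }c>0.
\]
\end{lemma}

\begin{proof}
Fix $z$ and a rational $\e>0$. Call a site $u$ \emph{good} if
$W_{u,u+y}\ge-f(y)-\e|y|-K$ for all $y\in\Z_+^2$. By \eqref{shape} we can choose
$K$ so that $0$ is good with positive probability. By the ergodic theorem, almost
surely the set of $m\ge1$ for which $-mz$ is good has a positive density. For any
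$c>0$ this set therefore contains a sequence $m_n$ with $m_n/n\to c$. For this
sequence,
\[
-f(x_n+m_nz)-\e(n+m_n|z|)-K-W_{0,x_n}\le m_n\lambda.
\]
Divide by $n$, pass to a subsequence along which $x_n/n\to\hat\zeta$, and use
\eqref{shape}. Then let $\e\searrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:face}]
By stationarity it suffices to start from $0$. Take the sign $+$. Then
\begin{equation}\label{tangent}
f(\hat\xi)=0\qquad\text{and}\qquad f\bigl(\widehat{\xi+s}\bigr)=o(s)
\quad\text{as }s\searrow0.
\end{equation}
Fix $\theta>0$. Choose rational directions $q_j=\xi+\delta_j$ with
$\delta_j\searrow0$ and $f(\hat q_j)<\theta4^{-j}\delta_j$. By Lemma~\ref{l:mean}
there are integers $K_j\ge1$ such that $z_j=K_j\hat q_j$ is a lattice point and
$\E[W^-_{0,z_j}]\le\theta4^{-j}K_j\delta_j$. Lemma~\ref{l:back} with
$\lambda_j=2^{-j}K_j\delta_j$ gives, with probability at least $1-\theta$, a
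locally leftmost ray that satisfies \eqref{back}.

Let $\zeta\ne\xi$ be a limit direction of this ray, and put
$c_j=|\zeta-\xi|/\delta_j$. The vector $\hat\zeta+c_j\hat q_j$ has norm $1+c_j$
and direction $\xi+s_j$, where $s_j=2(\zeta-\xi)^+/(1+c_j)$. Lemma~\ref{l:macro}
with $z=z_j$ and $c=c_j/K_j$ gives
\[
f(\hat\zeta)\le(1+c_j)\,f\bigl(\widehat{\xi+s_j}\bigr)+2^{-j}|\zeta-\xi|.
\]
Since $c_j\to\infty$, the right side tends to $0$ by \eqref{tangent}. So
$\zeta\in\U_{\xi+}$, and the ray is $\U_{\xi+}$-directed. As $\theta$ was
arbitrary, such a ray exists almost surely. For the sign $-$, use
$q_j=\xi-\delta_j$. The direction $\xi+s_j$ is then replaced by
$\xi-2(\xi-\zeta)^+/(1+c_j)$, and nothing else changes.
\end{proof}

\section{Directional geodesics}\label{s:dir}

Let $\Omega_0$ be an event of probability one on which the conclusion of
Theorem~\ref{t:face} holds, with both signs, for every direction in $(0,1)$ that
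is rational or lies outside $\D$. In this section we fix $\w\in\Omega_0$ and a
starting site $u$. For rational $q\in(0,1)$, let $y^q$ be a locally leftmost
$\U_{q+}$-directed ray from $u$.

\begin{lemma}\label{l:limit}
Let $\xi$ be regular and $v_n=(\fl{n\xi},n-\fl{n\xi})$. Every subsequential limit
$x$ of the leftmost geodesics from $u$ to $u+v_n$ is a $\U_\xi$-directed ray.
\end{lemma}

\begin{proof}
A limit of geodesics is a ray. Write $\U_\xi=[a,b]$. Since $\U_a=\U_\xi$, the
function $\gamma$ is not affine on any interval $[s,a]$ with $s<a$. It follows
that $\U_{q+}\subset(0,a)$ for $q<a$, and that $\min\U_{q+}\to a$ as
$q\nearrow a$. For rational $q<a$ we thus have $y^q_n\preceq u+v_n$ for large $n$,
and Lemma~\ref{l:cross}(b) gives $y^q\preceq x$. Letting $q\nearrow a$ shows that
every limit direction of $x$ is at least $a$. Likewise, for rational $q>b$ we have
$u+v_n\preceq y^q_n$ for large $n$, hence $x\preceq y^q$, and
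$\max\U_{q+}\to b$ as $q\searrow b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(i)} and {\rm(ii)}]
We begin with existence. For $\xi\in\{0,1\}$ take a coordinate half-line. The
definition of $\Omega_0$ covers $\xi\in(0,1)\setminus\D$. It also covers every
face of positive length, since such a face equals $\U_{q+}$ for any rational $q$
in its interior. In the remaining case $\xi\in\D$ and $\U_\xi=\{\xi\}$. Then $\xi$
is regular, and Lemma~\ref{l:limit} supplies the ray, because subsequential limits
exist by a diagonal argument.

Now let $x$ be any ray from $u$, with smallest and largest limit directions $s$
and $t$. If $s=t$, then $x$ is $\U_s$-directed. Suppose $s<t$, and let $q\in(s,t)$
be rational. If $\U_{q+}\subset(s,t)$, there would be $k<n$ with $x_k$ strictly to
the left of $y^q_k$ and $y^q_n\preceq x_n$, contrary to Lemma~\ref{l:cross}(b).
Hence $\U_{q+}$ contains $s$ or $t$, and so $\gamma$ is affine on $[s,q]$ or on
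$[q,t]$.

Let $r$ be the largest point of $[s,t]$ such that $\gamma$ is affine on $[s,r]$.
Then $\gamma$ is affine on $[q,t]$ for every rational $q\in(r,t)$, and therefore
on $[r,t]$. Lemma~\ref{l:edge} excludes $r\in\{0,1\}$, and \eqref{affine} gives
$[s,t]\subset\U_r$. This proves (i). If $\gamma$ is strictly concave, every
$\U_\xi$ is a single point, and (ii) follows.
\end{proof}

\section{Uniqueness and coalescence}\label{s:coal}

In this section $\w_0$ has a continuous distribution, and $\xi$ is a fixed regular
direction.

\subsection{Uniqueness}

\begin{lemma}\label{l:unique}
Almost surely there is at most one $\U_\xi$-directed ray from each site.
\end{lemma}

\begin{proof}
Two distinct rays from a site split somewhere. By stationarity it is enough to
show that the following event $E$ is null: there are $\U_\xi$-directed rays $x$
and $y$ from $0$ with $x_1=e_2$ and $y_1=e_1$.

For $0<k<n$ put $\Delta_n(k)=G_{e_1,(k,n-k)}-G_{e_2,(k,n-k)}$. By
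Lemma~\ref{l:cross}(a), $\Delta_n(k)$ is nondecreasing in $k$. Write
$\U_\xi=[a,b]$, fix a small $\delta>0$, and put $k_n=\fl{(a-\delta)n}$ and
$l_n=\fl{(b+\delta)n}$. On $E$, for large $n$, both $x_n\cdot e_1$ and
$y_n\cdot e_1$ lie in $[k_n,l_n]$, and
$\Delta_n(x_n\cdot e_1)\le0\le\Delta_n(y_n\cdot e_1)$ because $x$ and $y$ are
geodesics. So on $E$ the event
\[
E_n=\{\Delta_n(k_n)\le0\le\Delta_n(l_n)\}
\]
occurs for all large $n$.

Let $D_n=\Delta_n(l_n)-\Delta_n(k_n)\ge0$ and $\mu_n(k)=\E G_{0,(k,n-1-k)}$. By
stationarity $\E\Delta_n(k)=\mu_n(k-1)-\mu_n(k)$, so $\mu_n$ is concave. By
Lemma~\ref{l:mean}, $\mu_n(\fl{sn})/n\to\gamma(s)$ for $s\in(0,1)$. Bound
$\E\Delta_n(k_n)$ below by the average of $\E\Delta_n(k)$ over
$\fl{(a-2\delta)n}<k\le k_n$, and bound $\E\Delta_n(l_n)$ above by the average
over $l_n<k\le\fl{(b+2\delta)n}$. The sums telescope, and we obtain
\[
\limsup_{n\to\infty}\E D_n\le\eta(\delta):=
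\frac{\gamma(a-\delta)-\gamma(a-2\delta)}{\delta}
-\frac{\gamma(b+2\delta)-\gamma(b+\delta)}{\delta}.
\]
By regularity, $\eta(\delta)\to\gamma'(a)-\gamma'(b)=0$ as $\delta\searrow0$.

The variables $\Delta_n(k)-\w_{e_1}$ do not involve $\w_{e_1}$. Thus $E_n$ says
that $\w_{e_1}$ lies in an interval of length $D_n$ that is determined by the
other weights. With $Q(r)=\sup_c\P\{c\le\w_0\le c+r\}$, Markov's inequality gives
$\P(E_n)\le Q(r)+\E D_n/r$ for every $r>0$. By Fatou's lemma, $E$ is contained in
an event of probability at most $Q(r)+\eta(\delta)/r$. Let $\delta\searrow0$ and
then $r\searrow0$. We have $Q(r)\to0$ because a continuous distribution function
is uniformly continuous.
\end{proof}

Let $\pi^u$ denote the unique $\U_\xi$-directed ray from $u$. Let $\F_k$ be the
$\sigma$-algebra generated by the null sets and the weights on levels $\ge k$. By
Lemmas~\ref{l:limit} and~\ref{l:unique}, $\pi^u$ is the limit of the leftmost
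geodesics from $u$ to $u+v_n$. These do not depend on $\w_u$, which all competing
paths collect. Hence the family $(\pi^u)$ commutes with translations, and
\begin{equation}\label{adapted}
\pi^u\text{ is $\F_{k+1}$-measurable when $u$ is on level $k$.}
\end{equation}
By uniqueness, if $w$ lies on $\pi^u$, then $\pi^u$ continues from $w$ as $\pi^w$.
So these rays merge when they meet, and they preserve the order $\preceq$. From
now on ``ray'' refers to one of the $\pi^u$.

\subsection{Coalescence}

Two sites $u,v$ on one level are \emph{$n$-equivalent} if $\pi^u_n=\pi^v_n$, and
\emph{$\infty$-equivalent} if this holds for some $n$. The equivalence classes,
called \emph{$n$-classes}, are intervals. Put
\[
r_n=\P\{0\text{ is the leftmost site of its $n$-class}\}
=\P\{0\text{ and }e_2-e_1\text{ are not $n$-equivalent}\}.
\]
Then $r_n\searrow r_\infty$. A class on level $k$ is \emph{$M$-reached} if some
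ray that starts on level $k-M$ passes through it.

\begin{lemma}\label{l:mass}
For $0\le n\le\infty$ and $1\le M<\infty$,
\[
r_{n+M}=\P\{0\text{ is the leftmost site of an $M$-reached $n$-class}\}.
\]
\end{lemma}

\begin{proof}
The $(n+M)$-classes are exactly the nonempty preimages of $n$-classes under the
map $u\mapsto\pi^u_M$. This gives a bijection between $(n+M)$-classes and
$M$-reached $n$-classes. The map moves sites a bounded distance, so one of two
corresponding classes has a leftmost site if and only if the other does. Let
$H(u,v)$ be the event that $u$ is the leftmost site of an $(n+M)$-class and $v$ is
the leftmost site of the corresponding $n$-class. The two sides of the identity
are $\sum_v\P(H(0,v))$ and $\sum_v\P(H(-v,0))$, and they agree by stationarity.
\end{proof}

\begin{lemma}\label{l:kill}
$r_\infty=0$.
\end{lemma}

\begin{proof}
Suppose $r_\infty>0$. Lemma~\ref{l:mass} with $n=\infty$, together with
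stationarity, shows that almost surely every finite $\infty$-class is $M$-reached
for every $M$. We contradict this.

By Poincar\'e recurrence under the shift by $e_1-e_2$, level $0$ contains a finite
$\infty$-class with positive probability. The rays from such a class coalesce, and
both of their coordinates tend to infinity since $\U_\xi\subset(0,1)$. By
countability we can therefore fix a finite interval $I$ on level $0$, with left
and right neighbors $a_0$ and $b_0$, a site $w\ge a_0,b_0$, and a constant $K>0$,
such that the following event $A\in\F_0$ has positive probability: $I$ is an
$\infty$-class, and for every $y\in I$,
\begin{equation}\label{A}
w\in\pi^y\qquad\text{and}\qquad G_{y,w}\le\min(G_{a_0,w},G_{b_0,w})+K.
\end{equation}

Let $I_m$ be the set of sites on level $-m$ whose rays pass through $I$. It is an
interval, possibly empty, and it is $\F_{1-m}$-measurable by \eqref{adapted}. When
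$I_m\ne\varnothing$, let $a_m$ and $b_m$ be its left and right neighbors. The
$|I_m|-1$ sites strictly between $a_m-e_2$ and $b_m-e_1$ belong to $I_{m+1}$,
because both steps from them lead into $I_m$. The only other sites that can belong
to $I_{m+1}$ are $a_m-e_2$ and $b_m-e_1$. It follows that $|I_m|\le|I|+m$, and
that $(a_m,\dots,a_0)$ and $(b_m,\dots,b_0)$ are up-right paths whenever
$I_m\ne\varnothing$.

Choose $\alpha<\beta$ with
$\kappa=\min(\P\{\w_0\le\alpha\},\P\{\w_0\ge\beta\})>0$. For $m\ge1$, let
$S_m\in\F_{-m}$ be the event that either $I_m=\varnothing$, or
\[
\w_y\le\alpha\ \text{ for all }y\in I_m
\qquad\text{and}\qquad \w_{a_m},\,\w_{b_m}\ge\beta.
\]
The weights on level $-m$ are independent of $\F_{1-m}$, so
$\P(S_m\mid\F_{1-m})\ge\kappa^{|I|+m+2}$. Fix an integer $m_0>K/(\beta-\alpha)$
and put $M=2m_0+|I|$. Then $A\cap S_1\cap\dots\cap S_M$ has positive probability.
We show that $I_M=\varnothing$ on this event.

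Let $m_0\le m<M$ with $I_m\ne\varnothing$, and suppose that $x=a_m-e_2$ belongs to
$I_{m+1}$. The geodesic $\pi^x$ runs through $I_m,\dots,I_1$, then through some
$y\in I$, and then through $w$. Compare it with the path $x,a_m,\dots,a_0$
followed by a geodesic to $w$:
\[
\w_x+m\beta+G_{a_0,w}\le G_{x,w}\le\w_x+m\alpha+G_{y,w}.
\]
By \eqref{A} this forces $m(\beta-\alpha)\le K$, which is false. The same argument
excludes $b_m-e_1$. Hence $|I_{m+1}|=|I_m|-1$. Since $|I_{m_0}|\le|I|+m_0=M-m_0$,
we conclude that $I_M=\varnothing$. So with positive probability $I$ is a finite
$\infty$-class that is not $M$-reached, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(iii)}]
Existence is in part (i), and uniqueness is Lemma~\ref{l:unique}. By
Lemma~\ref{l:kill}, almost surely all neighbors on all levels are
$\infty$-equivalent, so each level is a single $\infty$-class. Any two rays reach
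a common level, and hence they coalesce.

By Lemma~\ref{l:mass} with $n=0$, the probability that some ray from level $-M$
passes through $0$ equals $r_M$, which tends to $r_\infty=0$. So almost surely
there is an $M$ for which no ray from level $-M$, and hence none from a lower
level, passes through $0$. Every site $v$ with $0\in\pi^v$ then satisfies $v\le0$
and $|v|<M$, and there are finitely many such sites. By stationarity the same
holds with any site in place of $0$.
\end{proof}

\appendix
\section{Auxiliary lemmas}\label{s:app}

The three facts below are standard. We include their proofs so that the argument
rests on \eqref{shape} alone. The first is the path crossing lemma; see \cite{AW}.

\begin{lemma}\label{l:cross}
For any weights, the following hold.
\begin{enumerate}[\rm(a)]
\item If $u\preceq u'$, $v\preceq v'$ and $u,u'\le v,v'$, then
$G_{u,v}+G_{u',v'}\ge G_{u,v'}+G_{u',v}$.
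\item For $u\le v$ there is a leftmost geodesic $y$ from $u$ to $v$, and its
initial segments are leftmost geodesics. If $v\preceq v'$, then $y\preceq x$ for
every geodesic $x$ from $u$ to $v'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given paths $x,y$ that span the same levels, let $x\wedge y$ and $x\vee y$ consist
of the left and the right one of their two sites on each level. These are paths,
and their total weight equals that of $x$ and $y$. Applying this to geodesics from
$u$ to $v'$ and from $u'$ to $v$ proves (a).

Next let $y$ and $x$ be geodesics from $u$ to $v$ and to $v'$, where
$v\preceq v'$. Then $x\wedge y$ ends at $v$ and $x\vee y$ ends at $v'$, so both
are geodesics. The case $v=v'$ shows that a leftmost geodesic exists. If $y$ is
that geodesic, then $y\preceq x\wedge y\preceq x$. An initial segment of $y$ that
was not leftmost could be replaced by one further to the left, which is
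impossible.
\end{proof}

\begin{lemma}\label{l:mean}
We have $\E G_{0,x}\le g(x)$ for $x\in\Z_+^2$, and $\E|G_{0,x}-g(x)|=o(|x|)$ as
$|x|\to\infty$.
\end{lemma}

\begin{proof}
The passage time $G_{0,nx}$ dominates a sum of $n$ independent copies of
$G_{0,x}$, so the first claim follows from the law of large numbers. Since
$G_{0,x}$ dominates the weight of a fixed path, the variables
$(g(x)-G_{0,x})^+/|x|$ are bounded in $L^2$. They tend to $0$ almost surely by
\eqref{shape}, and hence in $L^1$. By the first claim,
$\E|G_{0,x}-g(x)|\le2\,\E[(g(x)-G_{0,x})^+]$.
\end{proof}

The last lemma is a weak form of Martin's boundary asymptotics
\cite[Theorem~2.4]{Mar}.

\begin{lemma}\label{l:edge}
The function $\gamma$ is not affine on any nondegenerate interval that contains
$0$ or $1$.
\end{lemma}

\begin{proof}
By the law of large numbers, $\gamma(0)=\E\w_0$. The two extreme paths from $0$ to
$(1,L)$ have weights $\w_0+S$ and $\w_0+S'$, where $S$ and $S'$ are independent
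sums of $L$ weights. By Lemma~\ref{l:mean},
\[
(L+1)\Bigl(\gamma\bigl(\tfrac1{L+1}\bigr)-\gamma(0)\Bigr)
=g(1,L)-(L+1)\E\w_0\ge\E\max(S,S')-\E S=\tfrac12\E|S-S'|.
\]
The right side tends to infinity by the central limit theorem. So $\gamma$ has
infinite slope at $0$, and by symmetry also at $1$.
\end{proof}

\end{document}
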